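\documentclass[acmsmall,nonacm]{acmart}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Bad}{\mathsf{Bad}}

\begin{document}

\title[Memory-bounded adversarial computations]{Memory-bounded adversarial computations: Graded rules and the tight streaming switching lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The streaming switching problem asks how well an adversary with $S$ bits of memory can distinguish a random permutation of $N$ points from a random function, given $P$ passes over the answers to $Q$ distinct queries. It governs time-memory trade-offs for modes of encryption. The best known upper bound, due to Dinur, exceeds the advantage of the standard attack by a factor of order $\log Q\cdot\log N$.

We close this gap. The optimal advantage is
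\[
\Theta\Big(\min\Big\{1,\ \frac{Q^2}{N},\ \frac{QS}{N}\sum_{j=1}^{2P-1}\frac{1}{\log^{(j)}S}\Big\}\Big),
\]
where $\log^{(j)}$ is the $j$-fold logarithm, truncated below at $1$. The upper bound holds for all parameters, and the lower bound holds once $S$ exceeds a constant multiple of $\log 2P$. For one pass we also find the leading constant: away from the trivial bounds, the advantage is $(1+o(1))\,QS/(N\log_2 S)$. Our one-pass upper bound adapts the graded adversary rules of probabilistic program logics, so that the grade of a step depends on the size of the adversary's memory.
\end{abstract}

\maketitle

\section{Introduction}
Security proofs routinely replace a random permutation of $[N]=\{1,\dots,N\}$ by a random function. By the PRF/PRP Switching Lemma~\cite{IR89}, this changes the acceptance probability of a $Q$-query adversary by at most $Q^2/2N$. The matching attack looks for a collision, and it stores every answer.

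Jaeger and Tessaro~\cite{JT19} asked what happens when the adversary has only $S$ bits of memory and never repeats a query, as in counter-mode encryption. The adversary then reads a stream of $Q$ elements and must tell whether they were sampled with or without replacement. Storing $S/\log N$ elements gives advantage of order $QS/(N\log N)$. Jaeger and Tessaro proved the upper bound $O(\sqrt{QS/N})$ under a combinatorial conjecture. Dinur~\cite{Dinur20} proved $O(QS\log Q/N)$ unconditionally, with an extra factor $P$ for $P$ passes. To our knowledge, the true order of the advantage has remained open, even for one pass.

\paragraph*{Goals and technical outline}
Our goal is to determine this order for every number of passes. For one pass, the starting point is the adversary rule of Aguirre et al.~\cite{ABGGKS21}. To bound an unknown adversary, that rule asks for an invariant, Boolean or real-valued, which each oracle call preserves up to a \emph{grade} $\delta_i$. The whole interaction then preserves the invariant up to $\sum_i\delta_i$. Their rule counts calls and restricts which locations the adversary may access, but it does not depend on the size of the adversary's memory. For the switching lemma it gives $\delta_i=i/N$, and hence the birthday bound. Going further raises two questions:
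\begin{itemize}
\item Which invariant has a grade that depends on the memory size?
\item What plays the role of a call when the same answers are read several times?
\end{itemize}

For one pass, our invariant is the adversary's ideal acceptance probability, reduced at each call by a multiple of its variance. The premise of the rule mentions only the oracle. A union bound over the $2^S$ states turns this premise into a grade of about $S/(N\log S)$ per call.

For several passes, we cut the stream in two and count a step each time the adversary crosses the cut. The invariant is relational: it bounds the likelihood ratios between four runs of the adversary. The bound is relaxed exponentially at each step, which produces the iterated logarithms.

\paragraph*{Contributions}
\begin{itemize}
\item We determine the optimal advantage up to absolute constants (Theorem~\ref{thm:main}). This improves both the upper bound and the attack.
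\item For one pass, we prove the explicit bound $2.45\,QS/((N-Q)\log_2S)$ and show that the asymptotically optimal constant is $1$ (Theorem~\ref{thm:one}).
\item We give two graded rules for memory-bounded adversaries (Propositions~\ref{prop:one} and~\ref{prop:multi}), from which the upper bounds follow.
\end{itemize}

\section{Illustrative examples}\label{sec:examples}
Two attacks explain the shape of the answer. We describe them informally here and analyze them in Appendix~\ref{app:attacks}.

\paragraph*{Short fingerprints}
Mark a fraction of about $k/Q$ of the universe as active, and ignore all other elements. The stream has about $k$ active elements, and one of them repeats with probability about $kQ/N$. Only about $k^2$ pairs are compared, so fingerprints of $O(\log k)$ bits keep the probability of a false alarm below a small constant. False alarms may be far more likely than true collisions, but they occur in both worlds and nearly cancel. We can therefore take $k\approx S/\log S$, however large $N$ is.

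\paragraph*{Repeated verification}
Split the active elements into $k$ buckets, each with about one element in each half of the stream. In the first half, store a very short fingerprint for each bucket. In the second half, discard the buckets whose fingerprints disagree, and use the freed space for exponentially longer fingerprints of the survivors. With $P$ passes there are $2P-1$ such comparisons, so the first fingerprints need only about $\log^{(2P-1)}k$ bits. Once this length is constant, further passes serve to process further batches of buckets.

\section{Adversaries}\label{sec:model}
\paragraph*{Model}
An \emph{$(S,P)$-adversary} has at most $2^S$ states and reads a stream $X_1,\dots,X_Q$ from left to right $P$ times. Its next state is an arbitrary function of the current state, the current element, the position and the pass. Its output is a bit determined by the last state. Randomness, even an unlimited read-only random string, can be fixed by averaging and so does not increase the advantage.

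For $2\le Q\le N$, let $\Adv(N,Q,S,P)$ be the largest difference, over all $(S,P)$-adversaries, between the acceptance probabilities on uniform samples from $[N]$ with and without replacement.

\paragraph*{Notation}
We write $\log$ for $\log_2$, and $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$. Information is measured in nats. For $x\ge1$ and integers $S,r\ge1$, put
\[
\ell_0(x)=x,\qquad \ell_{j+1}(x)=\max\{1,\log \ell_j(x)\},\qquad
\Gamma_r(S)=\sum_{j=1}^{r}\frac{S}{\ell_j(S)} .
\]

\begin{theorem}\label{thm:main}
For all $2\le Q\le N$ and $S,P\ge1$,
\[
\Adv(N,Q,S,P)\ \lesssim\ \min\Big\{1,\ \frac{Q^2}{N},\ \frac{Q\,\Gamma_{2P-1}(S)}{N}\Big\}.
\]
There is an absolute constant $C_0$ such that the reverse inequality $\gtrsim$ holds whenever $S\ge C_0\log 2P$.
\end{theorem}

The last term has order $QS/(N\log S)$ for one pass and $QS/(N\log\log\log S)$ for two. It has order $PQS/N$ when $P\ge\log^*S$.

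\begin{theorem}\label{thm:one}
For $2\le Q<N$ and $S\ge2$,
\[
\Adv(N,Q,S,1)\le 2.45\,\frac{QS}{(N-Q)\log S}.
\]
If $S\to\infty$ with $S/\log S=o(Q)$ and $QS/\log S=o(N)$, then
\[
\Adv(N,Q,S,1)=(1+o(1))\frac{QS}{N\log S}.
\]
\end{theorem}

For instance, with $N=2^{128}$, $Q=2^{64}$ and $S=2^{40}$, the advantage is below $2^{-28}$, whereas the birthday bound is $1/2$.

\section{One-pass adversaries}\label{sec:one}
Consider an \emph{ideal} stream of independent samples from a distribution $\pi$ on a finite alphabet, and an arbitrary \emph{real} stream $X_1,\dots,X_Q$. A \emph{test} is a function $\psi$ from the alphabet to $[0,1]$. Its \emph{deficit} after $i$ calls is the random variable
\[
b_i(\psi)=\EE_\pi\psi-\EE[\psi(X_{i+1})\mid X_1,\dots,X_i].
\]

\subsection*{Adversary rule}
\begin{proposition}\label{prop:one}
Let $\lambda,\kappa>0$. Suppose that for every test $\psi$ and every $0\le i<Q$,
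\begin{equation}\label{eq:premise}
\EE\, e^{\lambda b_i(\psi)}\le e^{\lambda\kappa\Var_\pi\psi}.
\end{equation}
Then every $(S,1)$-adversary distinguishes the two streams with advantage at most $\kappa+Q\delta$, where $\delta=(S\ln 2)/\lambda$.
\end{proposition}

\paragraph*{Informal explanation}
The premise says that a test fixed in advance gains little beyond $\kappa$ times its variance. The adversary selects its test using its memory, which costs the grade $\delta$ at each call. The variances are those of the increments of a bounded process, so together they cost only $\kappa$. Soundness is proved in Section~\ref{sec:sound}.

\subsection*{Example: PRF/PRP switching in one pass}
Let $\gamma(\theta)=e^\theta-1-\theta$. Comparing power series gives
\begin{equation}\label{eq:bennett}
e^{\theta y}\le1+\theta y+\gamma(\theta)y^2\qquad(|y|\le1,\ \theta\ge0).
\end{equation}
We also use a theorem of Hoeffding~\cite[Theorem~4]{Hoeffding63}: a continuous convex function of the sum of a sample from a finite population has no larger expectation without replacement than with replacement.

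Let $\pi$ be uniform on $[N]$, and let the real stream be sampled without replacement. Then $b_i(\psi)=T_i/(N-i)$, where $T_i=\sum_{j\le i}(\psi(X_j)-\EE_\pi\psi)$. Fix $\theta>0$ and set $\lambda=\theta(N-Q)$, so that $\lambda b_i(\psi)=\theta'T_i$ for some $\theta'\le\theta$. Hoeffding's theorem and \eqref{eq:bennett} give
\[
\EE\, e^{\theta'T_i}\le(1+\gamma(\theta')\Var_\pi\psi)^i\le e^{Q\gamma(\theta)\Var_\pi\psi}.
\]
Thus \eqref{eq:premise} holds with $\kappa=Q\gamma(\theta)/\lambda$, and the rule yields
\[
\Adv(N,Q,S,1)\le\frac{Q}{N-Q}\cdot\frac{S\ln2+\gamma(\theta)}{\theta}.
\]
The choice $\theta=\ln S$ gives the constant $1+1/\ln2<2.45$. The choice $\theta=\ln(S/\ln S)$ gives $1+o(1)$, and the asymptotic hypotheses of Theorem~\ref{thm:one} imply $Q=o(N)$. This proves both upper bounds in that theorem.

\section{Multi-pass adversaries}\label{sec:multi}
We now compare four runs of an adversary. A \emph{transcript} is a sequence $(\Pi_1,\dots,\Pi_{r+1})$ of messages from finite sets, whose last message is a bit $Z$. Let $\mu_{00},\mu_{10},\mu_{01},\mu_{11}$ be distributions of full support on transcripts, and let $\cF_j$ be generated by the first $j$ messages $\Pi_{\le j}$. Write $f_j$ and $g_j$ for the densities of $\mu_{10}$ and $\mu_{01}$ with respect to $\mu_{00}$ on $\cF_j$.

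\begin{definition}
The four distributions are \emph{rectangular} if, for each $j$, the density of $\mu_{11}$ on $\cF_j$ is $f_jg_j$, and one of the equations $f_j=f_{j-1}$, $g_j=g_{j-1}$ holds identically.
\end{definition}

The quantity we want to bound is the second difference
\[
\Delta=\mu_{11}(Z{=}1)-\mu_{10}(Z{=}1)-\mu_{01}(Z{=}1)+\mu_{00}(Z{=}1).
\]
Fix $A\ge8$, put $p=1/A$, and define
\[
\varphi(x)=x\ln\frac{x}{1-p+px}-(1-p)(x-1).
\]
Let $a_j=\mu_{00}(Z{=}1\mid\cF_j)$, $d_j=\mu_{10}(Z{=}1\mid\cF_j)-a_j$ and $e_j=\mu_{01}(Z{=}1\mid\cF_j)-a_j$. With expectations under $\mu_{00}$, set
\[
J_j=\EE[\varphi(f_j)+\varphi(g_j)],\qquad
\eta_j=\EE\big[f_jd_j^2\ind{f_j\le A}+g_je_j^2\ind{g_j\le A}\big].
\]
Here $J_j$ measures how well the first $j$ messages separate $\mu_{10}$ and $\mu_{01}$ from $\mu_{00}$, and $\eta_j$ measures how much the output adds to them.

\subsection*{Adversary rule}
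\begin{proposition}\label{prop:multi}
Let $0\le u\le r$ and $8=K_0=\dots=K_u\le K_{u+1}\le\dots\le K_r\le A$. For rectangular distributions,
\[
|\Delta|\ \lesssim\ J_u+\sum_{j=u+1}^{r}\frac{K_{j-1}}{\ln K_j}\,J_j+K_r\sum_{j=u}^{r}\sqrt{J_r\eta_j}.
\]
\end{proposition}

\paragraph*{Informal explanation}
The invariant after step $j$ is $\max\{f_j,g_j\}\le K_j$. The first two terms add up the grades with which it can fail. While it holds, the effect of a step on $\Delta$ is controlled by the $\eta_j$. These will be small, because a single output bit cannot depend noticeably on many positions.

\subsection*{Example: A single collision}
In the rest of this section, $r=2P-1$, $\ell_j=\ell_j(S)$, $\Gamma=\Gamma_r(S)$ and $A=\lceil\max\{8,S^{1/4}\}\rceil$.

\begin{lemma}\label{lem:collision}
Consider streams of length $n\ge2$ over a universe of size at least $An$. An $(S,P)$-adversary has advantage $\lesssim\Gamma/n$ in distinguishing a uniform stream of distinct elements from a uniform stream with exactly one equal pair.
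\end{lemma}

\begin{proof}
For $t<t'$, let $\beta(t,t')$ be the acceptance probability when the equal pair is at $(t,t')$, minus the acceptance probability on distinct elements. Fix an integer $\sigma$, and list the pairs with $t+t'=\sigma$ as $(t_i,t_i')$, $i=1,2,\dots$. These pairs are disjoint. We show that
\begin{equation}\label{eq:goal}
\sum_i|\beta(t_i,t'_i)|\lesssim\Gamma .
\end{equation}
The lemma follows by summing over the fewer than $2n$ values of $\sigma$ and dividing by $\binom n2$.

\emph{The transcript.} Cut the stream after position $\lfloor\sigma/2\rfloor$. This separates $t_i$ from $t_i'$ for every $i$. Record the state each time the adversary moves from one side to the other, and then record its output $Z$. We obtain a two-party protocol with $r$ messages of $S$ bits, followed by $Z$. To ensure full support, let each party replace each of its messages by a uniform one with probability $\varepsilon>0$. The estimates below do not depend on $\varepsilon$, so \eqref{eq:goal} for the original protocol follows as $\varepsilon\to0$.

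\emph{The information budget.} Choose uniformly random disjoint sets $C_1,\dots,C_n$ of size $A$, and draw each $X_s$ independently and uniformly from $C_s$. Let $H_i$ consist of these sets and the values of $X$ at the first $i-1$ pairs. For $0\le j\le r$, put
\[
I_{i,j}=I(X_{t_i},X_{t_i'};\Pi_{\le j}\mid H_i),\qquad
I'_{i,j}=I(X_{t_i},X_{t_i'};Z\mid \Pi_{\le j},H_i).
\]
The chain rule gives
\begin{equation}\label{eq:chain}
\sum_iI_{i,j}\le jS,\qquad\sum_iI'_{i,j}\le1 .
\end{equation}

\emph{The four runs.} Fix $i$ and write $(t,t')=(t_i,t_i')$. Choose $c\in C_t$ and $c'\in C_{t'}$ uniformly and independently. Let $\xi$ consist of $c$, the sets $C_t\setminus\{c\}$ and $C_{t'}\setminus\{c'\}$, the other sets $C_s$, and the values at the first $i-1$ pairs. Given $\xi$, define $\mu_{\alpha\alpha'}$ as the law of the transcript on the following input:
\begin{itemize}
\item position $t$ holds $c$ if $\alpha=1$, and a uniform element of $C_t\setminus\{c\}$ otherwise;
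\item position $t'$ holds $c$ if $\alpha'=1$, and a uniform element of $C_{t'}\setminus\{c'\}$ otherwise;
\item the first $i-1$ pairs hold their given values, and each other position $s$ is uniform in $C_s$.
\end{itemize}
The inputs of the two parties are independent given $\xi$. So the probability of a transcript prefix is the product of a left factor, which depends on $\alpha$, and a right factor, which depends on $\alpha'$. A message changes only the factor of its sender. Hence the four distributions are rectangular.

After averaging over $\xi$, the inputs for $00$, $10$ and $01$ are uniform streams of distinct elements. The input for $11$ is uniform with one equal pair, at $(t,t')$. Therefore $\beta(t,t')=\EE_\xi\Delta$.

\emph{The grades.} We claim that
\begin{equation}\label{eq:grades}
\EE_\xi J_j\le4I_{i,j},\qquad \EE_\xi\eta_j\le18I'_{i,j}.
\end{equation}
The law of $\xi$ is unchanged if we instead take the common element from $C_{t'}$ and discard an element of $C_t$. By this symmetry it suffices to bound the terms involving $f_j$ by half of these amounts.

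Let $B$ be the indicator of $X_{t'}\ne c'$. Given $H_i$, $c'$ and $B=1$, the transcript of $X$ has law $\nu=(1-p)\mu_{00}+p\mu_{10}$, whatever the value of $c$. Given also $X_t=c$, it has law $\mu_{10}$. Now $\EE\varphi(f_j)$ is the relative entropy of $\mu_{10}$ with respect to $\nu$ on $\cF_j$. Its average over $\xi$ is therefore
\[
I(X_t;\Pi_{\le j}\mid H_i,c',B{=}1)\le 2I(X_t;\Pi_{\le j}\mid H_i,c',B)\le 2I(X_t,B;\Pi_{\le j}\mid H_i,c')\le2I_{i,j}.
\]
We used that $B=1$ has conditional probability $1-p\ge1/2$, that $B$ is a function of $X_{t'}$ and $c'$, and that $c'$ is independent of $X$ and its transcript given $H_i$.

The same steps give $I(X_t;Z\mid\Pi_{\le j},H_i,c',B{=}1)\le2I'_{i,j}$. By Pinsker's inequality, the left side is at least twice the mean square, over $\xi$ and under $\mu_{10}$, of
\[
\mu_{10}(Z{=}1\mid\cF_j)-\nu(Z{=}1\mid\cF_j)=\frac{1-p}{1-p+pf_j}\,d_j .
\]
The fraction is at least $1/3$ when $f_j\le A$. So $\EE_\xi\EE[f_jd_j^2\ind{f_j\le A}]\le9I'_{i,j}$, which proves \eqref{eq:grades}.

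Apply Proposition~\ref{prop:multi}, average over $\xi$ and sum over $i$. By \eqref{eq:chain}, \eqref{eq:grades} and Cauchy--Schwarz,
\begin{equation}\label{eq:three}
\sum_i|\beta(t_i,t_i')|\lesssim uS+\sum_{j=u+1}^r\frac{K_{j-1}}{\ln K_j}\,jS+(r-u+1)K_r\sqrt{rS}.
\end{equation}

\emph{The invariant.} Let $m$ be the smaller of $r$ and the number of $k\ge0$ with $\ell_k\ge2^{12}$. Take $u=r-m$, and $K_{r-k}=\ell_k^{1/4}$ for $0\le k<m$. We bound the three terms of \eqref{eq:three} in turn.

If $u>0$, then $\ell_j<2^{12}$ for the $u$ indices $m<j\le r$. So $uS\lesssim\Gamma$.

The second term is empty unless $m\ge1$. Write $j=u+1+q$ with $0\le q<m$. Then $\ln K_j=\frac{\ln2}{4}\ell_{m-q}$, while $K_{j-1}$ is $8$ for $q=0$ and $\ell_{m-q}^{1/4}$ for $q\ge1$. Since $x^{3/4}\ge4\log x$ for $x\ge2^{12}$, induction gives $\ell_{m-q}^{3/4}\ge4^q\ell_m$ for $q\ge1$. Hence $K_{j-1}/\ln K_j\lesssim4^{-q}/\ell_m$ for all $q$. As $j\le(u+1)(q+1)$, the second term is $\lesssim(u+1)S/\ell_m\lesssim\Gamma$.

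Finally, $r\le(u+1)(m+1)$ and $m\le\ell_1$. So the third term is
\[
\lesssim(u+1)\,\ell_1^{3/2}S^{3/4}\lesssim(u+1)S/\ell_1\lesssim\Gamma .\qedhere
\]
\end{proof}

\subsection*{Example: PRF/PRP switching in several passes}
We prove the upper bound in Theorem~\ref{thm:main}. The term $Q^2/N$ is the birthday bound, so it remains to show $\Adv\lesssim Q\Gamma/N$. We have $\Gamma\ge S/\ell_1\gtrsim A$, so this is trivial when $N<AQ$. Assume $N\ge AQ$.

Consider a universe of size $M\ge N$. Let $\alpha_j$ be an adversary's acceptance probability on a uniform stream in which exactly $j$ values occur twice and all others occur at most once. To compare $\alpha_j$ with $\alpha_{j+1}$, sample the positions and values of $j$ equal pairs and build them into the adversary. What remains is the problem of Lemma~\ref{lem:collision}, with $Q-2j$ positions and $M-j\ge A(Q-2j)$ elements. So $|\alpha_{j+1}-\alpha_j|\lesssim\Gamma/Q$ when $j+1\le Q/4$. It follows that
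\begin{equation}\label{eq:lipschitz}
|\alpha_j-\alpha_0|\lesssim j\,\Gamma/Q
\end{equation}
for $j\le Q/4$. For larger $j$ the same bound holds because $\Gamma\ge1$.

Now sample without replacement from $[M]\times\{0,1\}$ and erase the last bit. No value occurs three times, and the expected number of equal pairs is $\binom Q2/(2M-1)$. Given that there are $j$ of them, the acceptance probability is $\alpha_j$. By \eqref{eq:lipschitz}, the advantage in distinguishing this stream from a sample without replacement from $[M]$ is $\lesssim Q\Gamma/M$.

Let $Y^{(k)}$ be a sample without replacement from $[N]\times\{0,1\}^k$, projected to $[N]$. An adversary over $[N]$ is also an adversary over $[N]\times\{0,1\}^k$ that ignores the extra bits. So it distinguishes $Y^{(k)}$ from $Y^{(k+1)}$ with advantage $\lesssim Q\Gamma/(2^kN)$. The stream $Y^{(0)}$ is a sample without replacement, and the law of $Y^{(k)}$ converges to that of a sample with replacement. Summing over $k$ gives $\Adv\lesssim Q\Gamma/N$.

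\section{Soundness of the adversary rules}\label{sec:sound}

\subsection{Soundness of the one-pass rule}
\begin{proof}[Proof of Proposition~\ref{prop:one}]
We may assume $\kappa\le1$. Since the output can be complemented, it suffices to bound the ideal acceptance probability minus the real one. Let $\mathsf{next}_i$ be the $i$-th transition function and $M_i$ the state after $i$ calls. Let $U_Q$ be the output function, and define backwards
\[
\psi_{i,m}(x)=U_{i+1}(\mathsf{next}_{i+1}(m,x)),\qquad U_i(m)=\EE_\pi\psi_{i,m}-\kappa\Var_\pi\psi_{i,m}.
\]
The variance of a test is at most its mean, so every $U_i$ takes values in $[0,1]$.

On the real stream, Jensen's inequality and \eqref{eq:premise} give
\begin{align*}
\EE U_i(M_i)-\EE U_{i+1}(M_{i+1})
&=\EE\big[b_i(\psi_{i,M_i})-\kappa\Var_\pi\psi_{i,M_i}\big]\\
&\le\frac1\lambda\ln\sum_m\EE\,e^{\lambda(b_i(\psi_{i,m})-\kappa\Var_\pi\psi_{i,m})}\le\delta .
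\end{align*}
So the real acceptance probability is at least $U_0(M_0)-Q\delta$.

On the ideal stream, put $v_i=\EE\Var_\pi\psi_{i,M_i}$. The acceptance probability equals $U_0(M_0)+\kappa\sum_iv_i$. Since $0\le U_i(m)\le\EE_\pi\psi_{i,m}$, we have
\[
\EE\, U_{i+1}(M_{i+1})^2\ge\EE\, U_i(M_i)^2+v_i .
\]
Hence $\sum_iv_i\le1$, and the ideal acceptance probability is at most $U_0(M_0)+\kappa$.
\end{proof}

\subsection{Soundness of the multi-pass rule}
\begin{proof}[Proof of Proposition~\ref{prop:multi}]
We have $\varphi(1)=\varphi'(1)=0$ and
\[
\varphi''(x)=\frac{(1-p)^2}{x(1-p+px)^2},
\]
which is positive, and at least $1/(9x)$ for $x\le A$. So $\varphi$ is convex and nonnegative, and $\varphi(x)/x$ is nondecreasing for $x\ge1$. Let $8\le K\le A$. Integrating twice gives $\varphi(K)\ge(K\ln K-K+1)/9\ge(K\ln K)/18$. We obtain
\begin{equation}\label{eq:phi}
(x-1)^2\le18K\varphi(x)\quad(x\le K),\qquad x\le\frac{18\,\varphi(x)}{\ln K}\quad(x>K).
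\end{equation}

All expectations below are under $\mu_{00}$. The densities $f_j$, $g_j$ and $f_jg_j$ are martingales. So are
\[
Y_j=(f_j-1)(g_j-1)\qquad\text{and}\qquad W_j=(f_j+1)(g_j+1),
\]
and $|Y_j|\le W_j$. The process $\Phi_j=\varphi(f_j)+\varphi(g_j)$ is a nonnegative submartingale with mean $J_j$. Let $\tau$ be the first $j\le r$ with $\max\{f_j,g_j\}>K_j$, or $r+1$ if there is none.

\emph{Failure of the invariant.} If $\tau=j\le r$, then one of $f_j,g_j$ exceeds $K_j$. The other has not moved at step $j$, so it is at most $K_{j-1}$. By \eqref{eq:phi}, $W_j\le72K_{j-1}\Phi_j/\ln K_j$. Using $\EE\Phi_{\tau\wedge u}\le J_u$ for the steps $j\le u$, we get
\begin{equation}\label{eq:fail}
D:=\EE[W_\tau\ind{\tau\le r}]\ \lesssim\ J_u+\sum_{j=u+1}^r\frac{K_{j-1}}{\ln K_j}J_j .
\end{equation}

\emph{Decomposition.} We have $\Delta=\EE[ZY_{r+1}]$ and $\EE[ZY_\tau]=\EE[a_\tau Y_\tau]$. Therefore
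\[
\Delta=\EE[a_{\tau\wedge u}Y_{\tau\wedge u}]
+\sum_{j=u+1}^{r+1}\EE\big[\ind{\tau\ge j}(a_jY_j-a_{j-1}Y_{j-1})\big]
+\EE[Z(Y_{r+1}-Y_\tau)].
\]
On $\{\tau>u\}$, \eqref{eq:phi} gives $|Y_u|\le\frac12\big((f_u-1)^2+(g_u-1)^2\big)\le72\Phi_u$. So the first term has absolute value at most $D+72J_u$. The last term has absolute value at most $\EE[(W_{r+1}+W_\tau)\ind{\tau\le r}]=2D$.

\emph{A step under the invariant.} Consider the $j$-th summand, and suppose that $g_j=g_{j-1}$. The other case is symmetric. Both $a_j$ and $f_j(a_j+d_j)=\EE[Zf_{r+1}\mid\cF_j]$ are martingales, and $\{\tau\ge j\}\in\cF_{j-1}$. So the summand equals
\[
\EE\big[\ind{\tau\ge j}(g_{j-1}-1)(f_{j-1}d_{j-1}-f_jd_j)\big].
\]
On $\{\tau\ge j\}$ we have $f_{j-1},g_{j-1}\le K_r\le A$. For $l\in\{j-1,j\}$, Cauchy--Schwarz, the identity $\EE[f_l\mid\cF_{j-1}]=f_{j-1}$ and \eqref{eq:phi} give
\[
\EE\big[\ind{\tau\ge j}|g_{j-1}-1|\,f_l|d_l|\ind{f_l\le A}\big]
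\le\sqrt{\EE[\ind{\tau\ge j}f_{j-1}(g_{j-1}-1)^2]\;\eta_l}
\le K_r\sqrt{18J_r\eta_l}.
\]
It remains to treat the term $f_jd_j$ on the event $f_j>A$. For $j=r+1$ it vanishes, because $d_{r+1}=e_{r+1}=0$; for the same reason $\eta_{r+1}=0$. For $j\le r$ the event forces $\tau=j$, so the contribution is at most $\EE[W_j\ind{\tau=j}]$. These contributions sum to at most $D$.

Altogether, $|\Delta|\lesssim D+J_u+K_r\sum_{j=u}^r\sqrt{J_r\eta_j}$, and \eqref{eq:fail} completes the proof.
\end{proof}

\section{Related work}

\subsubsection*{Reasoning about adversaries}
Aguirre et al.~\cite{ABGGKS21} give adversary rules for union-bound, expectation and relational logics, including a variant in which the invariant changes from call to call. Proposition~\ref{prop:one} follows the pattern of their expectation rule, and Proposition~\ref{prop:multi} resembles the indexed variant. Our rules are semantic statements about finite-state adversaries. They need separate soundness proofs, since our invariants depend on the adversary's own state and theirs must not.

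\subsubsection*{Streaming indistinguishability}
The problem is due to Jaeger and Tessaro~\cite{JT19}. The closest work is that of Dinur~\cite{Dinur20}, who introduced the reduction from communication problems with small advantage. His hybrid argument loses a factor $\log Q$. We avoid this loss by cutting at the midpoint of each pair and by doubling the universe. Shahaf, Ordentlich and Segev~\cite{SOS20} bound the relative entropy between the outputs of a one-pass adversary with $S=\Omega(\log N)$ by $O(QS/N)$, and by $O(QS/(N\log N))$ when $Q\le N^{1-\varepsilon}$. In the latter range this locates the threshold for constant advantage, but it bounds the advantage only by the square root. Multi-pass lower bounds for the related needle problem appear in~\cite{LZ23,BGLWWZ24}.

\subsubsection*{Communication complexity}
Sa\u{g}lam and Tardos~\cite{ST13} showed that disjointness of $k$-element sets needs $\Theta(k\log^{(r)}k)$ bits in $r$ rounds at constant error. The iterated logarithms in Theorem~\ref{thm:main} are the streaming counterpart of their result. Our multi-pass attack adapts the successive filtering used there and in~\cite{HW07,BCKWY16}. The direct-sum use of information comes from~\cite{BJKS04}, and bounds that are linear in a small advantage come from~\cite{BM13,GW16}. Proposition~\ref{prop:multi} combines this linearity with the dependence on rounds, and it applies when the null distribution has no collisions at all.

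\section{Concluding remarks}
\paragraph*{Remaining parameters}
We have not determined the leading constant for two or more passes. Our attack also does not cover $S<C_0\log 2P$, where the upper bound still holds but may not be tight.

\paragraph*{Other oracles}
Premise \eqref{eq:premise} is a concentration bound for one fixed test and does not mention the adversary. It would be useful to derive it inside an expectation logic, so that memory-sensitive bounds could be obtained from the code of an oracle.

\appendix
\section{Proofs of the lower bounds}\label{app:attacks}
Both attacks give each element of $[N]$ an independent random label; by averaging, some fixed labelling does at least as well. A label is either $\bot$ or \emph{active}, and an active label carries independent uniform fingerprints. The adversary looks only at labels, and accepts if it ever raises a flag.

We couple the two worlds as follows. Draw $X$ with replacement, and draw independent labels $L_1,\dots,L_Q$. In the permutation world the adversary sees $L_1,\dots,L_Q$. In the function world it sees at position $t$ the label $L_s$, where $s$ is the first position with $X_s=X_t$. Let $\Bad$ be the event that $X_t=X_{t'}$ for some $t<t'$ with $L_t$ or $L_{t'}$ active. Outside $\Bad$ the two views coincide, so the advantage is at least
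\begin{equation}\label{eq:couple}
\Pr[\Bad\wedge\text{flag in the function world}]-\Pr[\Bad\wedge\text{flag in the permutation world}].
\end{equation}
The event $\Bad$ does not depend on the fingerprints.

\subsection{The attack for Theorem~\ref{thm:one}}
Fix an integer $\omega>4$ and let $k=\lfloor(1-1/\omega)S/\log S\rfloor$. A label is active with probability $\rho=\omega k/Q=o(1)$, and then it carries a fingerprint in $[\omega^3k^2]$. The adversary keeps a set of at most $k$ fingerprints. On an active element, it raises the flag if the fingerprint is in the set, and otherwise inserts it if there is room. This takes at most $k\log(e\omega^3k)+1$ bits, which is at most $S$ for large $S$.

Since $Q=o(N)$, the first $Q_0=\lceil2Q/\omega\rceil$ positions hold $(1-o(1))Q_0$ distinct values with probability $1-o(1)$. Since $\rho Q_0\ge2k\to\infty$, at least $k$ of these values are active with probability $1-o(1)$. If one of the first $k$ active values recurs after position $Q_0$, then $\Bad$ holds and the flag is raised. So the first term of \eqref{eq:couple} is at least
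\[
(1-o(1))\big(1-(1-k/N)^{Q-Q_0}\big)=(1-2/\omega-o(1))\,kQ/N .
\]

In the permutation world, condition on $X$ and on which labels are active. Each active position raises the flag with probability at most $1/(\omega^3k)$. Given that one specified label is active, the expected number of active labels is at most $1+\rho Q$. A union bound over the pairs that witness $\Bad$ therefore bounds the second term by
\[
\binom Q2\frac{2\rho}{N}\cdot\frac{1+\rho Q}{\omega^3k}\le\frac{2}{\omega}\cdot\frac{kQ}{N}.
\]
The advantage is thus at least $(1-4/\omega-o(1))\,kQ/N$. As $\omega$ is arbitrary, Theorem~\ref{thm:one} follows.

\subsection{The attack for Theorem~\ref{thm:main}}
\paragraph*{Parameters}
Let $r=2P-1$, $R=rS$ and $\lambda_j=\ell_j(R)$. Let $w$ be the smaller of $r$ and the least $j\ge1$ with $\lambda_j\le4$. For $j<w$ we have $\lambda_j\ge4$ and $\lambda_{j+1}\le\lambda_j/2$. Set
\[
G_1=1,\qquad G_{w+1-j}=\lceil16\lambda_j\rceil^2\quad(0\le j<w),\qquad k=\lfloor cS/\lambda_w\rfloor,
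\]
where $c<1$ is a small absolute constant. If $C_0$ is large enough in terms of $c$, then $\log R\le cS$, and so $k\ge1$. We use
\[
b=\min\{k(r-w+1),\ Q,\ \lceil N/4Q\rceil\}
\]
buckets, divided into batches $e=0,\dots,r-w$ of at most $k$ buckets each. A label names each bucket with probability $1/Q$, and is $\bot$ with the remaining probability. An active label carries fingerprints $h_q\in[G_{q+1}^2]$ for $1\le q\le w$.

\paragraph*{The adversary}
Split the stream into halves of lengths $\lfloor Q/2\rfloor$ and $\lceil Q/2\rceil$, and number the half-passes $0,\dots,r$. For each stage $q\le w$, divide each batch into at most $\lceil k/G_q\rceil$ groups of at most $G_q$ buckets. Each group has one \emph{slot}, which is either empty or holds a bucket of the group and a fingerprint. Batch $e$ is processed as follows.
\begin{itemize}
\item In half-pass $e$, the first element $x$ of bucket $i$ writes $(i,h_1(x))$ into its stage-$1$ slot.
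\item In half-pass $e+q$, suppose that an element $x$ of bucket $i$ finds $(i,v)$ in its stage-$q$ slot. The slot is emptied. If $h_q(x)=v$ and $q<w$, then $(i,h_{q+1}(x))$ is written into the stage-$(q+1)$ slot, provided that slot is empty. If $h_q(x)=v$ and $q=w$, the flag is raised.
\end{itemize}

At most two batches use stage $q$ at any time, and a stage-$q$ slot takes $O(\log G_{q+1})=O(\lambda_{w+1-q})$ bits. The total memory is therefore
\[
\lesssim k\lambda_w+\sum_{j=1}^{w-1}\Big(\frac{k}{\lambda_j^2}+1\Big)\lambda_j\lesssim k\lambda_w+\log R\le2cS,
\]
so it is at most $S$ when $c$ is small enough.

\paragraph*{The advantage}
Call a bucket \emph{matched} if, in the function world, its first elements in the two halves exist and are equal. Take one position in each half. With probability at least
\[
\frac1{NQ}\Big(1-\frac1N\Big)^{Q-2}\Big(1-\frac1Q\Big)^{Q-2}\ge\frac{\exp(-2)}{NQ},
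\]
they hold the same value and are the only positions in bucket $i$. These events are disjoint, and there are at least $2Q^2/9$ of them. So bucket $i$ is matched with probability at least $Q/34N$. By a union bound over positions, two given buckets are both matched with probability at most $(Q/4N)^2$. Since $(b-1)Q/N\le1/4$, exactly one bucket is matched with probability at least
\[
\Big(\frac1{34}-\frac1{64}\Big)\frac{bQ}N\ge\frac{bQ}{80N}.
\]
In that case $\Bad$ holds.

The matched bucket passes every comparison, so it raises the flag unless another bucket takes one of its slots. An unmatched bucket passes stage $q$ with probability at most $G_{q+1}^{-2}$ over the fingerprints. The matched bucket is therefore blocked with probability at most $\sum_{q<w}1/G_{q+1}\le1/4$.

In the permutation world, given $X$ and the buckets of the labels, the flag is raised with probability at most $b/G_{w+1}^2\le1/256$. Also $\Pr[\Bad]\le\binom Q2\frac{2b}{QN}\le bQ/N$. By \eqref{eq:couple}, the advantage is at least
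\[
\Big(\frac34\cdot\frac1{80}-\frac1{256}\Big)\frac{bQ}{N}\ge\frac{bQ}{200N}.
\]

It remains to check that $k(r-w+1)\gtrsim\Gamma_r(S)$. Suppose first that $r\le S$. Then $\lambda_j\le2\ell_j(S)$ for $j\ge1$, and $\lambda_w\le4$ whenever $w<r$. Hence
\[
\Gamma_r(S)\le2\sum_{j=1}^r\frac{S}{\lambda_j}\le\frac{4S}{\lambda_w}+2(r-w)S\le\frac{8S(r-w+1)}{\lambda_w}\lesssim k(r-w+1).
\]
Suppose instead that $r>S$. Then $w\le\log R\le2\log r\le r/2$, so $\lambda_w\le4$ and $k(r-w+1)\gtrsim rS\ge\Gamma_r(S)$. In both cases
\[
\frac{bQ}{N}\gtrsim\min\Big\{1,\ \frac{Q^2}N,\ \frac{Q\,\Gamma_r(S)}N\Big\},
\]
which completes the proof of Theorem~\ref{thm:main}.

\end{document}
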